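# Partitioning into sparse induced subgraphs on graphs of bounded induced matching treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Fomin, and Korhonen [SODA '26] showed how to find, in polynomial time, a maximum-weight induced subgraph of bounded treewidth satisfying a $\mathsf{CMSO}_2$-sentence, when the input graph has bounded induced matching treewidth $\text{tree-}\mu$. They asked whether one can find several such subgraphs that cover or partition the solution, and suspected that partitioning is harder. They also asked whether induced matchings can be replaced by packings of larger graphs.

We prove a meta-theorem for labelings that solves the covering and partitioning problems in polynomial time. It also contains their theorem and Yolov's algorithm for graph homomorphism. We then show that both of its hypotheses are needed.

- For a finite nonempty family $\mathcal F$, finding a largest induced subgraph with no subgraph in $\mathcal F$ is polynomial on graphs of bounded $\text{tree-}\mu$ if $\mathcal F$ contains a bipartite graph, and NP-hard otherwise.
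- The labeling problem becomes NP-hard when induced matchings are replaced by packings of connected graphs on at least three vertices.

## 1 Introduction

A tree decomposition can support dynamic programming even when its bags are large, provided that solutions interact with each bag in few ways. Yolov [Yol18] found a general condition of this kind. For $B\subseteq V(G)$, let $\mu(B)$ be the maximum size of an induced matching of $G$ in which every edge has an end in $B$. The *induced matching treewidth* $\text{tree-}\mu(G)$ is the least $k$ such that $G$ has a tree decomposition with $\mu(B)\le k$ for every bag $B$. It is bounded on graphs of bounded treewidth, on chordal graphs, and on complete bipartite graphs.

Such decompositions can be approximated in polynomial time for fixed $k$ [Yol18, DFGKM24], so the main question is which problems they help to solve. Two families are known.

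1. *Coloring problems*, such as homomorphism to a fixed graph [Yol18]. The solution has several parts, but each part is only required to be independent.
2. *Finding one sparse induced subgraph.* Lima et al. [LMMORS24] handled induced forests. Bodlaender, Fomin, and Korhonen [BFK26] handled all $\mathsf{CMSO}_2$-definable subgraphs of bounded treewidth.

Recent work still treats these families separately [MRS26]. The paper [BFK26] proposes a common generalization: cover or partition a vertex set by sets $X_1,\dots,X_c$, where each $G[X_i]$ has bounded treewidth and satisfies its own sentence. It also asks about a formulation of Fomin, Todinca, and Villanger [FTV15], in which only part of the subgraph counts towards the objective.

We study a problem that includes all of these. A *labeling* of $G$ is a function $\lambda\colon V(G)\to\{0,1,\dots,c\}$, where $0$ means unlabeled. Let $R$ be a symmetric and reflexive relation on $[c]$. An edge $uv$ is *visible* if $(\lambda(u),\lambda(v))\in R$. The *visible graph* $G_\lambda$ consists of the labeled vertices, with their labels, and the visible edges.

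> **Maximum-Weight Sparse Labeling**
>
> *Input:* A graph $G$ on $n$ vertices, integers $c,d\ge1$, a symmetric and reflexive relation $R$ on $[c]$, lists $L(v)\subseteq\{0,\dots,c\}$, weights $\omega\colon V(G)\times[c]\to\mathbb R$, a set $Z\subseteq\{0,\dots,n\}^c$, and a $\mathsf{CMSO}_2$-sentence $\Phi$ on labeled graphs.
>
> *Task:* Maximize $\sum_{\lambda(v)\neq0}\omega(v,\lambda(v))$ over all *feasible* labelings. A labeling is feasible if $\lambda(v)\in L(v)$ for all $v$, the vector $(|\lambda^{-1}(i)|)_{i\in[c]}$ belongs to $Z$, and $G_\lambda$ is $d$-degenerate and satisfies $\Phi$.

Invisible edges are unrestricted, so the subgraph induced by the labeled vertices may be dense.

### 1.1 Our contribution

**Theorem 1.** *There is an algorithm that, given an instance of Maximum-Weight Sparse Labeling and an integer $k\ge1$, runs in time $f(k,c,d,|\Phi|)\cdot n^{O(|R|kd)}$ for a computable function $f$. It returns a maximum-weight feasible labeling, reports that none exists, or concludes that $\text{tree-}\mu(G)>k$.*

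Weights are only added and compared. The case $c=1$ contains the main theorem of [BFK26]. For homomorphism to a loopless graph $H$, use the vertices of $H$ as labels, let $R$ consist of the equal and the nonadjacent pairs, and forbid visible edges. Theorem 1 also settles the extensions proposed in [BFK26].

**Corollary 2.** *For fixed $k,c,w$ and fixed sentences, the following problems are solvable in polynomial time on graphs with $\text{tree-}\mu(G)\le k$.*

1. *Find a maximum-weight set that can be covered by sets $X_1,\dots,X_c$, where each $G[X_i]$ has treewidth at most $w$ and satisfies $\Phi_i$.*
2. *The same problem with the sets $X_i$ required to be disjoint.*
3. *Find $X\subseteq F\subseteq V(G)$ with $X$ of maximum weight, such that $G[F]$ has treewidth at most $w$ and $(G[F],X)$ satisfies $\Phi$.*

*In each problem, the treewidth bound may be replaced by $K_{t,t}$-subgraph-freeness for a fixed $t$.*

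Examples include partitioning into $c$ forests or $c$ planar graphs, defective and clustered $c$-coloring, Independent Feedback Vertex Set, and packing mutually induced cycles. The set $Z$ allows one to require, in addition, that the parts have equal sizes.

Our other results describe where tractability ends. The first concerns the sparsity of the solution.

**Theorem 3.** *Let $\mathcal F$ be a finite nonempty family of graphs. Consider the problem of finding a largest $X\subseteq V(G)$ such that $G[X]$ has no subgraph isomorphic to a member of $\mathcal F$.*

1. *If $\mathcal F$ contains a bipartite graph, the problem is polynomial-time solvable on every class of bounded $\text{tree-}\mu$.*
2. *Otherwise, for some $k$, it is NP-hard on graphs with $\mu(V(G))\le k$.*

The first item follows from [BFK26], and the second is new. For example, finding a largest bipartite induced subgraph is polynomial by Theorem 1, whereas finding a largest triangle-free one is NP-hard.

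The second result concerns the parameter. For a family $\mathcal H$ of connected graphs, the *induced-$\mathcal H$-packing treewidth* [NR26] is defined like $\text{tree-}\mu$. The measure of a bag is now the maximum number of pairwise anticomplete induced copies of members of $\mathcal H$ that intersect it.

**Theorem 4.** *Let $\mathcal H$ be a family of connected graphs.*

1. *If $\mathcal H$ contains $K_1$ or $K_2$, then for fixed $c,d,\Phi$, Maximum-Weight Sparse Labeling is polynomial-time solvable on every class of bounded induced-$\mathcal H$-packing treewidth.*
2. *Otherwise, for some fixed $c,R,d,\Phi$, it is NP-hard on such a class.*
3. *For $\mathcal H=\{P_3\}$, hardness holds even when $R$ is equality and each part must induce either an independent set or a disjoint union of triangles.*

The third item concerns the partitioning problem with lists and part-dependent weights. It contrasts with the polynomial-time algorithm for maximum list $c$-colorable induced subgraphs in $kP_3$-free graphs [GLMN25].

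We do not settle the question of [BFK26] about Maximum-Weight Independent Set itself under packings of $P_3$ or of cycles. Nikabadi and Rzążewski [NR26] obtained quasi-polynomial algorithms in that direction, and we do not improve them.

**Organization of the paper.** Section 2 outlines the proofs and Section 3 collects known tools. Sections 4 and 5 develop the algorithm, and Section 6 derives Theorem 1 and Corollary 2. Section 7 proves Theorems 3 and 4.

## 2 Overview

The algorithm of [BFK26] lists the possible intersections of one canonical optimal solution with each bag. It identifies that solution by exchanging vertices of the solution for unused vertices. In a partitioning problem the replacement vertex may belong to another part, so this argument does not apply directly.

We instead keep one representative for each class of interchangeable partial solutions. This approach is standard for mim-width [BTV13], and was used for one-sided mim-width by Bergougnoux, Korhonen, and Razgon [BKR23].

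Consider a set $A$ with $\mu(N(A))\le k$ and a feasible labeling. A small set $C$ covers all visible edges with an end in $N(A)$. Outside $C$, the labeling has two properties:

- each label class is independent within $N(A)$;
- for $(i,j)\in R$, the vertices of $A$ labeled $i$ are anticomplete to the vertices of $N(A)$ labeled $j$.

One of polynomially many supersets of the latter vertices is still anticomplete to the former. These two steps adapt the vertex cover and private neighbor lemmas of [BFK26]. Once $C$ and the supersets are fixed, the two sides interact only through $C$, so a finite logical type determines which partial solutions are interchangeable.

For Theorem 3, we express equality of indices by a cycle of inequalities. Each inequality is realized by a bipartite graph with nested neighborhoods, which has no induced matching of size two.

For Theorem 4, we add many invisible edges. They destroy large induced packings without changing the problem. Similar completions are common in hardness proofs for list homomorphism; see [OR21].

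## 3 Preliminaries

We write $[c]=\{1,\dots,c\}$. The set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$. Two sets are *anticomplete* if they are disjoint and no edge joins them. A $d$-degenerate graph on $m$ vertices has at most $dm$ edges and an independent set of size at least $m/(d+1)$. Graphs of treewidth at most $w$ are $w$-degenerate.

**Lemma 5** ([DFGKM24], using a reduction from [Yol18]). *In time $2^{O(k^2)}n^{O(k)}$ one can either find a tree decomposition with $\mu(B)\le8k$ for every bag $B$, or conclude that $\text{tree-}\mu(G)>k$.*

**Lemma 6** ([BY89, TIAS77]). *An $n$-vertex graph with no induced matching of size $k+1$ has $n^{O(k)}$ maximal independent sets, and they can be listed in time $n^{O(k)}$.*

**Lemma 7** ([Vat12]). *Let the vertices of a graph be the leaves of a subcubic tree. Suppose that, for each edge of the tree, every matching across the corresponding vertex partition has size at most $\ell$. Then the graph has treewidth at most $3\ell$.*

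We use $\mathsf{CMSO}_2$ with a unary predicate for each label; see [CE12]. Being $d$-degenerate is expressible in this logic. So is having treewidth at most $w$ [LA91]. By Courcelle's theorem [Cou90], a sentence $\Psi$ can be evaluated on a labeled graph of treewidth at most $w$ in time $f(w,|\Psi|)\cdot n^{O(1)}$.

A *boundaried graph* is a labeled graph with an ordered set $C$ of distinguished vertices, which sentences may name. If $L$ and $U$ have the same labeled boundary, then $L\oplus U$ is obtained from their disjoint union by identifying the two boundaries. In our applications $L$ has no edges within $C$. We use the standard composition theorem.

**Lemma 8** ([Cou90, CE12]). *Given $\Psi,c,\ell$, one can compute a finite set $\Theta$ of $\mathsf{CMSO}_2$-sentences with the following property. Let $L,L',U$ have the same labeled boundary of size at most $\ell$. If $L$ and $L'$ satisfy the same sentences of $\Theta$, then $L\oplus U$ satisfies $\Psi$ if and only if $L'\oplus U$ does.*

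The *type* of $L$ is the set of sentences of $\Theta$ that it satisfies.

## 4 Cut signatures

Throughout Sections 4 and 5, we fix an instance and a tree decomposition with $\mu(B)\le k$ for every bag $B$. We put
$$\ell=10|R|dk,$$
and let $\Psi$ say that $\Phi$ holds and the graph is $d$-degenerate. Types refer to $\Psi,c,\ell$. Boundaries are ordered by a fixed order of $V(G)$.

### 4.1 Layouts

A *layout* is a rooted tree whose nodes $x$ carry sets $A_x\subseteq V(G)$, with $V(G)$ at the root. Each node $x$ is one of the following:

- a leaf, with $A_x=\emptyset$;
- an *add node*, with one child $y$ and $A_x=A_y\cup\{v\}$ for some $v\notin A_y$;
- a *join node*, with two children whose sets are disjoint and have union $A_x$.

**Lemma 9.** *From the tree decomposition one can construct, in polynomial time, a layout with $\mu(N(A_x))\le k$ for every node $x$.*

*Proof.* Root the decomposition, and let $\operatorname{top}(v)$ be the highest node whose bag contains $v$. For a node $t$, let $D_t$ consist of the vertices whose top node lies in the subtree of $t$. Build $D_t$ from the empty set in two stages. First join the sets $D_s$ for the children $s$ of $t$, one at a time. Then add the vertices with top node $t$, one at a time.

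Let $A$ be a set obtained in this process. We show that $N(A)$ is contained in the bag of $t$, which proves the lemma. Let $u\in A$ and $v\notin A$ be adjacent, and let $z$ be a node whose bag contains both. Then $z$ lies in the subtree of $t$, and $\operatorname{top}(u)$ and $\operatorname{top}(v)$ are ancestors of $z$.

Suppose that $\operatorname{top}(v)$ is a proper descendant of $t$. If $\operatorname{top}(u)=t$, then all children of $t$ have been joined, so $v\in A$. Otherwise both top nodes lie in the subtree of the same child of $t$, and again $v\in A$. Both cases are contradictions. Hence $t$ lies on the path from $z$ to $\operatorname{top}(v)$, and its bag contains $v$. ∎

### 4.2 Covering the visible edges

**Lemma 10.** *Let $\mu(B)\le k$, and let $G_\lambda$ be $d$-degenerate. There is a set $C$ of at most $\ell$ labeled vertices that meets every visible edge with an end in $B$.*

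*Proof.* Take a maximal matching among the visible edges with an end in $B$, and let $C$ be its vertex set. Group the matching edges by the labels of their ends. There are at most $|R|$ groups.

Consider a group of $m$ edges with labels $i$ and $j$. The pairs $(i,i)$, $(j,j)$, and $(i,j)$ belong to $R$. Thus every edge of $G$ among these $2m$ vertices is visible, and there are at most $2dm$ such edges.

Form a graph on the $m$ matching edges, joining two of them when an edge of $G$ connects them. Its average degree is at most $4d$, so by Turán's theorem it has an independent set of size at least $m/(5d)$. This set is an induced matching of $G$ whose edges all meet $B$. Therefore $m\le5dk$, and $|C|\le\ell$. ∎

**Lemma 11.** *If $G_\lambda$ is $d$-degenerate, then it has treewidth at most $3\ell$.*

*Proof.* Take the layout of Lemma 9. Attach each vertex as a new leaf to the node where it is added, and discard the parts of the tree containing no vertex of $G_\lambda$. Each edge of the resulting tree either separates a single vertex or corresponds to a set $A_x$. By Lemma 10 with $B=N(A_x)$, every matching of visible edges leaving $A_x$ has size at most $\ell$. Now apply Lemma 7. ∎

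### 4.3 Containers

**Lemma 12.** *Let $\mu(N(A))\le k$. In time $n^{O(kd)}$ one can compute a family $\mathcal S(A)$ of subsets of $N(A)$ with the following property. Suppose that $I\subseteq A$ induces a $d$-degenerate graph, and $J\subseteq N(A)$ is independent and anticomplete to $I$. Then some $S\in\mathcal S(A)$ contains $J$ and is anticomplete to $I$.*

*Proof.* Let $\mathcal S(A)$ consist of all sets $S_0\setminus N(D)$, where $S_0$ is a maximal independent set of $G[N(A)]$, and $D\subseteq A$ has at most $k(d+1)$ vertices. Lemma 6 gives the running time.

Given $I$ and $J$, choose $S_0\supseteq J$. Let $D\subseteq I$ be inclusion-minimal with
$$N(D)\cap S_0=N(I)\cap S_0.$$
Each vertex of $D$ has a neighbor in $S_0$ that is adjacent to no other vertex of $D$. An independent subset of $D$, together with these neighbors, forms an induced matching whose edges all meet $N(A)$. Consequently $|D|/(d+1)\le k$.

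The set $S_0\setminus N(D)$ therefore belongs to $\mathcal S(A)$. It contains $J$ and is anticomplete to $I$. ∎

### 4.4 The exchange lemma

Fix $A$ with $\mu(N(A))\le k$. From now on, all labelings of $A$ respect the lists.

**Definition 13.** A *signature* for $A$ is a tuple
$$\sigma=\bigl(C,\gamma,(S_{ij})_{(i,j)\in R},\tau,z\bigr),$$
where $C\subseteq V(G)$ has size at most $\ell$, $\gamma\colon C\to[c]$, each $S_{ij}$ belongs to $\mathcal S(A)$, $\tau$ is a type, and $z\in\{0,\dots,n\}^c$.

Let $\pi$ be a labeling of $A$ that agrees with $\gamma$ on $C\cap A$. Its *lower graph* $L_\pi$ has boundary $C$. Its vertices are those of $C$ and the labeled vertices of $A$, with labels given by $\gamma$ and $\pi$. Its edges are the visible edges among these vertices that have an end in $A\setminus C$.

The labeling $\pi$ *fits* $\sigma$ if

1. $\pi$ agrees with $\gamma$ on $C\cap A$;
2. $\pi^{-1}(i)\setminus C$ is anticomplete to $S_{ij}$ for every $(i,j)\in R$;
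3. $L_\pi$ has type $\tau$;
4. $|\pi^{-1}(i)|=z_i$ for every $i\in[c]$.

Since $c\le|R|$, there are $f(k,c,d,|\Phi|)\cdot n^{O(|R|kd)}$ signatures. For a labeling $\lambda$ of $G$, let $\lambda[\pi]$ be the labeling obtained by replacing its restriction to $A$ with $\pi$.

**Lemma 14.** *For every feasible labeling $\lambda$, there is a signature $\sigma$ such that $\lambda|_A$ fits $\sigma$, and $\lambda[\pi]$ is feasible for every $\pi$ that fits $\sigma$.*

*Proof.* Take $C$ from Lemma 10 with $B=N(A)$, and let $\gamma=\lambda|_C$. For $i,j\in[c]$, put
$$I_i=(\lambda^{-1}(i)\cap A)\setminus C,\qquad J_j=(\lambda^{-1}(j)\cap N(A))\setminus C.$$
Because $R$ is reflexive, $G[I_i]$ is a subgraph of $G_\lambda$ and is $d$-degenerate. An edge within $J_j$ would be visible, meet $N(A)$, and avoid $C$. Hence $J_j$ is independent. For the same reason, $I_i$ is anticomplete to $J_j$ whenever $(i,j)\in R$.

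By Lemma 12, for each $(i,j)\in R$ there is $S_{ij}\in\mathcal S(A)$ that contains $J_j$ and is anticomplete to $I_i$. Let $\tau$ and $z$ be the type and size vector of $\lambda|_A$. This defines a signature $\sigma$ that $\lambda|_A$ fits.

Let $U$ be the subgraph of $G_\lambda$ induced by $C$ and the labeled vertices outside $A$, with boundary $C$. We claim that every $\pi$ fitting $\sigma$ satisfies
$$G_{\lambda[\pi]}=L_\pi\oplus U.$$
The labels on $U$ are unchanged, by condition 1. It remains to exclude a visible edge $uv$ with $u\in A\setminus C$ and $v\notin A\cup C$. If its ends had labels $i$ and $j$, then $(i,j)\in R$ and $v\in J_j\subseteq S_{ij}$, contrary to condition 2. This proves the claim.

The claim applies in particular to $\lambda|_A$. By condition 3 and Lemma 8, the graph $G_{\lambda[\pi]}$ satisfies $\Psi$. The labeling $\lambda[\pi]$ respects the lists, and by condition 4 it has the same size vector as $\lambda$. Thus it is feasible. ∎

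## 5 Dynamic programming

We process the layout of Lemma 9 from the leaves upwards. For each node $x$ we compute a table $T_x$ of labelings of $A_x$. We first form a set of *candidates*:

- at a leaf, the empty labeling;
- at a node adding $v$, all extensions of a labeling in the child's table by a label from $L(v)$;
- at a join node, all unions of one labeling from each child's table.

We discard each candidate whose visible graph on $A_x$ is not $d$-degenerate. For every signature for $A_x$, we then put into $T_x$ a maximum-weight remaining candidate that fits it, if there is one.

**Lemma 15.** *For every node $x$ and every feasible labeling $\lambda$, there is $\pi\in T_x$ such that $\lambda[\pi]$ is feasible and has weight at least that of $\lambda$.*

*Proof.* We use induction on the layout. Apply the statement to the children of $x$, one after the other. Their sets are disjoint, so the second replacement preserves the first. We obtain a feasible labeling $\lambda'$, at least as heavy as $\lambda$, that agrees with $\lambda$ outside $A_x$ and whose restriction to $A_x$ is a candidate. At a leaf, take $\lambda'=\lambda$.

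This candidate is not discarded, because its visible graph is a subgraph of $G_{\lambda'}$. Let $\sigma$ be the signature given by Lemma 14 for $\lambda'$. The table $T_x$ contains a labeling $\pi$ that fits $\sigma$ and is at least as heavy as $\lambda'|_{A_x}$. Then $\lambda[\pi]=\lambda'[\pi]$ is as required. ∎

**Lemma 16.** *Each table can be computed from the tables of the children in time $f(k,c,d,|\Phi|)\cdot n^{O(|R|kd)}$.*

*Proof.* A table has at most one entry per signature. Thus both the number of candidates and the number of signatures satisfy the stated bound. It suffices to test whether a remaining candidate $\pi$ fits a given signature in time $f(k,c,d,|\Phi|)\cdot n^{O(1)}$.

Only the type requires an argument. Extend $\pi$ by $0$ outside $A_x$. By Lemma 11, its visible graph has treewidth at most $3\ell$. The graph $L_\pi-C$ is a subgraph of this graph, so $L_\pi$ has treewidth at most $4\ell$. Courcelle's theorem therefore evaluates all sentences of $\Theta$ within the required time. ∎

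## 6 Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Apply Lemma 5. If it returns a decomposition, run the algorithm of Section 5 with $8k$ in place of $k$. The layout has $2^{O(k^2)}n^{O(k)}$ nodes, so Lemma 16 gives the claimed running time.

Test the labelings in the root table for feasibility, using Lemma 11 and Courcelle's theorem. Return the heaviest feasible one. By Lemma 15 it is optimal, and if none is feasible then the instance has no feasible labeling. ∎

*Proof of Corollary 2.* We may use $\max(1,w)$ as the degeneracy bound for a graph of treewidth at most $w$.

For covering, the labels are the nonempty subsets of $[c]$, and two labels are related when they intersect. Let $X_i$ consist of the vertices whose label contains $i$. Every edge within $X_i$ is visible, so the requirements on $G[X_i]$ can be expressed in $G_\lambda$. Moreover, $G_\lambda$ is the union of the graphs $G[X_i]$. If each of them has treewidth at most $w$, then every $m$-vertex subgraph of $G_\lambda$ has at most $cwm$ edges. We may therefore take $d=\max(1,2cw)$.

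For partitioning, use the labels $[c]$ and let $R$ be equality. The visible graph is then the disjoint union of the graphs $G[X_i]$.

For the third problem, use label $1$ for $X$ and label $2$ for $F\setminus X$. Relate all pairs of labels, and give label $2$ weight zero.

Finally, $K_{t,t}$-subgraph-free graphs with $\text{tree-}\mu\le k$ have treewidth bounded by a computable function of $k$ and $t$ [LMMORS24]. The parameter $\text{tree-}\mu$ does not increase in induced subgraphs. We can thus use this bound as $w$ and add $K_{t,t}$-subgraph-freeness to the sentences. ∎

## 7 Hardness

### 7.1 A structured form of Independent Set

Let $P$ be obtained from $K_{10}$ by subdividing every edge twice. It has $100$ vertices and is triangle-free and $3$-colorable. A *$P$-partition* of a graph $Q$ is a partition into possibly empty independent sets $(V_p)_{p\in V(P)}$ with the following property. The edges between $V_p$ and $V_q$ form a matching if $pq\in E(P)$, and there are no such edges otherwise.

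**Lemma 17.** *Computing the independence number $\alpha(Q)$ is NP-hard for graphs $Q$ given with a $P$-partition.*

*Proof.* Independent Set is NP-hard on subcubic graphs $Q_0$ [GJ79]. Greedily color $Q_0$ with ten colors so that vertices at distance one or two receive different colors. Obtain $Q$ by subdividing every edge twice. Each double subdivision increases the independence number by one, so $\alpha(Q)=\alpha(Q_0)+|E(Q_0)|$.

The coloring is a homomorphism from $Q_0$ to $K_{10}$, and it extends along the subdivided edges to a homomorphism from $Q$ to $P$. No vertex of $Q_0$ has two neighbors of the same color. Hence the preimages of the vertices of $P$ form a $P$-partition. ∎

### 7.2 Proof of Theorem 3

If $\mathcal F$ contains a bipartite graph on $t$ vertices, then every solution is $K_{t,t}$-subgraph-free, and Corollary 2 applies. Assume from now on that no member of $\mathcal F$ is bipartite.

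Write $F_1\to F_2$ if there is a homomorphism from $F_1$ to $F_2$. Choose $F_0\in\mathcal F$ minimal in this preorder: every $F'\in\mathcal F$ with $F'\to F_0$ also satisfies $F_0\to F'$. Let $F$ be the core of $F_0$. Then $F\to F_0\to F$, and every homomorphism from $F$ to itself is an automorphism [HN04]. Since $F$ is not bipartite, it has an induced cycle $z_1z_2\dots z_g$ with $g\ge3$.

**Construction.** Given $Q$ as in Lemma 17, we build a graph $H$. Its vertices are grouped into *parts*, and each part has a *role* in $V(F)$.

Start with the vertices of $Q$, without their edges, grouped into the parts $V_p$. Assign these parts the roles $z_1,z_2,z_3$ according to a proper $3$-coloring of $P$. All vertices added below are called *auxiliary*.

For every edge $pq$ of $P$, build a *gadget* as follows.

1. Enumerate the edges of $Q$ between $V_p$ and $V_q$ as $e_1,\dots,e_m$. Within this gadget, both ends of $e_a$ have *index* $a$.
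2. For each role among $z_1,\dots,z_g$ other than those of $V_p$ and $V_q$, create a new part with $m$ vertices, indexed $1,\dots,m$.
3. For each $h\in[g]$, with $z_{g+1}=z_1$, join an indexed vertex of role $z_h$ to an indexed vertex of role $z_{h+1}$ whenever the first index is at most the second.

Finally, for each vertex of $F$ outside the cycle, create a part with one vertex having that role. Make it adjacent to all vertices whose roles are adjacent to its role in $F$. The role map $\rho$ is a homomorphism from $H$ to $F$.

**Claim 18.** *Let $W\subseteq V(H)$ contain all auxiliary vertices. Some member of $\mathcal F$ has a homomorphism to $H[W]$ if and only if $W$ contains both ends of an edge of $Q$.*

*Proof.* Suppose that $W$ contains both ends of the edge $e_a$ of some gadget. The vertices of index $a$ in that gadget, together with the vertices whose roles lie outside the cycle, form a copy of $F$. Hence $F_0\to H[W]$.

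Conversely, suppose that $F'\to H[W]$ for some $F'\in\mathcal F$. Then $F'\to F\to F_0$, so $F_0\to F'$ by minimality. Consequently there is a homomorphism $\varphi$ from $F$ to $H[W]$. The map $\rho\circ\varphi$ is an automorphism of $F$. After precomposing $\varphi$ with its inverse, we may assume that $\rho\circ\varphi$ is the identity. Thus $H[W]$ contains a cycle with roles $z_1,\dots,z_g$ in this order.

Every edge of this cycle belongs to exactly one gadget. The gadget can change only at a vertex of $Q$, and the cycle has at most three such vertices. If the gadget changes at all, it therefore changes at two or three vertices, which lie in distinct parts $V_p$. Between consecutive changes, the cycle uses the gadget of the edge of $P$ joining the two parts. With two changes, both arcs would use the same gadget, a contradiction. Three changes would give a triangle in $P$.

Hence the cycle lies in a single gadget. Its indices are nondecreasing around the cycle, so they are all equal. The cycle therefore contains both ends of some edge $e_a$. ∎

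**From homomorphisms to subgraphs.** Let $s$ be the maximum number of vertices of a member of $\mathcal F$, let $b$ be the number of auxiliary vertices, and put
$$N=s|V(H)|+1,\qquad N'=N(|V(Q)|+1).$$
Obtain $G$ from $H$ by replacing each vertex of $Q$ with $N$ pairwise nonadjacent twins, and each auxiliary vertex with $N'$ such twins. The *weight* of a vertex of $H$ is its number of copies in $G$.

Call $W\subseteq V(H)$ *good* if no member of $\mathcal F$ has a homomorphism to $H[W]$. A set missing an auxiliary vertex has weight less than $bN'$. By Claim 18, the maximum weight of a good set is therefore
$$M=bN'+N\alpha(Q).$$

The copies of a good set form a solution in $G$. Conversely, let $X$ be a solution, and let $W$ consist of the vertices with at least $s$ copies in $X$. Then $W$ is good, since a homomorphism from a member of $\mathcal F$ to $H[W]$ would lift to an injective homomorphism into $G[X]$. Hence $|X|\le M+s|V(H)|<M+N$. The optimum thus lies in $[M,M+N)$ and determines $\alpha(Q)$.

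It remains to bound $\mu(V(G))$. The number of parts depends only on $F$. Each part is independent, and between any two parts the neighborhoods are nested. Both properties survive the introduction of twins. An induced matching therefore has at most one edge between any two parts, so its size is bounded in terms of $F$. ∎

### 7.3 Proof of Theorem 4

**Item 1.** If $\mathcal H$ contains $K_1$ or $K_2$, then the $\mathcal H$-packing number of a bag $B$ is at least $\mu(B)$. Theorem 1 applies.

**Item 2.** Every member of $\mathcal H$ now contains a connected set of three vertices. It suffices to prove hardness on graphs with boundedly many pairwise anticomplete such sets, because we can then use the decomposition with one bag.

Take $Q$ as in Lemma 17. Obtain $G$ by adding all edges between $V_p$ and $V_q$ whenever $p\neq q$ and $pq\notin E(P)$. Use $V(P)$ as the label set, and relate equal or adjacent labels. Give each vertex of $V_p$ the list $\{0,p\}$. Use unit weights, $d=1$, no size constraints, and the sentence saying that there are no edges.

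The visible edges are exactly the edges of $Q$ between labeled vertices. Hence the optimum is $\alpha(Q)$.

Consider a connected set of three vertices of $G$. If the indices of its parts were pairwise equal or adjacent in $P$, then the set would lie in the union of two adjacent parts, since $P$ is triangle-free. This is impossible, as that union induces a graph of maximum degree at most one.

The set therefore meets two parts $V_p,V_q$ with $p\ne q$ and $pq\notin E(P)$. Two sets meeting the same such pair are joined by an edge. Thus at most $\binom{100}{2}$ of these sets are pairwise anticomplete.

**Item 3.** We reduce from finding a maximum packing of three-element sets, where each element belongs to at most three sets. This is NP-hard by bounded-occurrence 3-Dimensional Matching [GJ79].

Greedily color the sets with seven colors so that intersecting sets receive different colors. Color the elements with seven further colors so that elements of a common set receive different colors. These fourteen colors are the labels.

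The vertices of $G$ are the pairs $(T,e)$ with $e\in T$. The list of $(T,e)$ consists of the color of $T$ and the color of $e$. Two distinct vertices are adjacent if they have the same set, the same element, or disjoint lists. By the choice of colors:

- the vertices whose lists contain a given set color induce disjoint triangles, one for each set of that color;
- the vertices whose lists contain a given element color induce disjoint cliques, one for each element of that color.

Let $R$ be equality and $d=2$, and impose no size constraints. Require every set color to induce a disjoint union of triangles, and every element color to induce an independent set. Element colors have weight one and set colors have weight zero.

In a feasible labeling, either all three vertices of a set $T$ receive its color, or all three receive their element colors. In the latter case call $T$ *chosen*. The independence requirement says exactly that the chosen sets are pairwise disjoint. Hence the optimum is three times the maximum size of a packing.

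Finally, consider an induced $P_3$ in $G$. Lists can be viewed as edges of a bipartite graph on the colors. If the three lists pairwise intersected, they would therefore share a color. This is impossible, because the vertices whose lists contain one color induce a disjoint union of cliques.

Thus every induced $P_3$ has two vertices with disjoint lists. Two copies of $P_3$ containing the same pair of disjoint lists are joined by an edge. There are at most $49$ lists, so $G$ has at most $\binom{49}{2}$ pairwise anticomplete induced copies of $P_3$. ∎

## 8 Conclusions

On graphs of bounded $\text{tree-}\mu$, covering and partitioning by sparse definable subgraphs are both tractable. Theorem 3 shows that, for properties given by finitely many forbidden subgraphs, sparsity is exactly the condition for tractability. Theorem 4 shows that the meta-theorem does not extend to packings of larger connected graphs. Both statements assume $\mathrm P\ne\mathrm{NP}$.

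Two questions remain. First, is there an analogue of Theorem 3 for finitely many forbidden *induced* subgraphs? Its tractable side would include dense classes. For example, a largest induced complete bipartite subgraph can be found in polynomial time on these graphs.

Second, the reduction for Theorem 4(3) relies on the parts being disjoint. Is the covering problem tractable on graphs of bounded induced-$\{P_3\}$-packing treewidth? If so, the difference between covering and partitioning suspected in [BFK26] would appear at that parameter.
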